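\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BN}{\mathbb N}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}

\title[Desingularizing with labeled frames]{Desingularizing the space of Riemannian manifolds with labeled frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

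\begin{document}

\begin{abstract}
Ab\'ert and Biringer proved that all unimodular measures on the space $\CM^d$ of pointed Riemannian $d$-manifolds come from invariant transverse measures on a single Polish foliated space. We give a short proof of their theorem. Each manifold is decorated with orthonormal frames that are based at a dense set of points and carry distinct real labels. The labels destroy all symmetry, the frames form a transversal, and their exponential maps are the foliated charts. The required Polishness and measurability statements are proved by recording distances.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 1$. This note is about measures on
\[
\CM^d=\{\text{pointed Riemannian $d$-manifolds }(M,p)\}/\text{pointed isometry},
\]
where Riemannian manifolds are understood to be smooth, connected and complete. Both $\CM^d$ and its doubly pointed version $\CM^d_2$ carry the smooth topology, which is recalled in \S\ref{smoothsec}.

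\begin{definition}
Call a $\sigma$-finite Borel measure $\mu$ on $\CM^d$ \emph{unimodular} when the \emph{mass transport principle}
\begin{equation}\label{mtp}
\int_{\CM^d}\int_M F(M,p,q)\,dq\,d\mu(M,p)=\int_{\CM^d}\int_M F(M,q,p)\,dq\,d\mu(M,p)
\end{equation}
holds for all Borel $F:\CM^d_2\to[0,\infty]$. Here $dq$ is Riemannian volume.
\end{definition}

\begin{example}[Foliations]\label{folex}
Let $X$ be a Riemannian foliated space with $d$-dimensional leaves, and write $L_x$ for the leaf containing $x$. Combining leafwise volume with a holonomy invariant transverse measure produces a \emph{completely invariant} measure on $X$; see \S\ref{folsec}. If this is a probability measure, then its image under the \emph{leaf map}
\[
X\longrightarrow\CM^d,\qquad x\longmapsto (L_x,x),
\]
is unimodular.
\end{example}

\subsection{Motivation}
Moving the base point of $M$ traces out a copy of $M/\mathrm{Isom}(M)$ in $\CM^d$. For $M=\BR^d$ this is a single point, so these sets do not foliate $\CM^d$. The central structure theorem of Ab\'ert and Biringer \cite{AB} says that every unimodular measure nevertheless arises from a foliation as in Example~\ref{folex}. They use it to obtain geodesic flow invariance and an ergodic decomposition for unimodular measures. Its proof takes up most of Sections 3 and 4 and the appendix of \cite{AB}, and our aim is to give one that can be checked in a few pages.

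\subsection{History and related papers}
The plan of breaking symmetry with a Poisson process on the frame bundle, and then checking mass transport for the decorated manifold, is due to Ab\'ert and Biringer, and we keep it. \'Alvarez L\'opez, Barral Lij\'o and Candel \cite{ABC} proved that $\CM^d$ is Polish and foliated its locally non-periodic part. \'Alvarez L\'opez and Barral Lij\'o \cite{ALBL} built a Polish foliated space from manifolds equipped with immersions into Hilbert space, in order to realize manifolds as leaves. Lessa studied the regularity of the leaf map \cite{LessaReeb,LessaThesis}, and used compactness to compare metric and smooth convergence under uniform geometry bounds. Our appendix is in the same spirit.

Several other ideas below are borrowed. Independent uniform labels are the usual way to remove the automorphisms of a unimodular graph \cite{AL,Lovasz}. Taking the points of a point process as a cross-section is standard in Palm theory; see Ab\'ert--Mellick \cite{AM} for groups, and Khezeli \cite{Khezeli} for unimodular metric measure spaces, where the outcome is a measured countable Borel equivalence relation. Describing a space by its distance matrices goes back to Gromov \cite{Gromov}. Finally, the test function in the proof of Proposition~\ref{equiv} is the one customarily used to define a Palm measure.

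\subsection{Statement of the result}
The following is \cite[Theorem 1.8]{AB}.

\begin{theorem}[Desingularization]\label{main}\
\begin{enumerate}
\item The leaf map of any Riemannian foliated space is Borel, and it carries completely invariant probability measures to unimodular probability measures.
\item There is a Polish Riemannian foliated space $\CP^d$ whose completely invariant measures include a lift, through the leaf map, of every $\sigma$-finite unimodular measure on $\CM^d$.
\item For each $M$, the points of $\CP^d$ that the leaf map sends into $\{(M,p)\mid p\in M\}$ form a nonempty union of leaves, all isometric to $M$.
\end{enumerate}
\end{theorem}

Our $\CP^d$ is not the space constructed in \cite{AB}. There, a decoration is any closed set of frames without symmetries. Such a set does not single out a frame that can be followed from one leaf to nearby leaves. Charts are therefore obtained by forming local quotient spaces, metrizing them, and selecting base frames continuously by means of circumcenters.

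We instead give each frame its own real label. A labeled frame on one leaf then has a unique continuation to nearby leaves, and all the charts are restrictions of one map,
\[
(u,\text{labeled frame }e)\longmapsto \exp_e(u),\qquad u\in\BR^d.
\]
The other steps become shorter as well.
\begin{itemize}
\item An isometry that respects labels fixes a frame, so it is trivial. This replaces the essential freeness lemma of \cite{AB}, which treats constant curvature separately and excludes $d=1$.
\item Recording distances embeds $\CM^d$ and $\CP^d$ as $G_\delta$ subsets of familiar Polish spaces. We need neither iterated Sasaki metrics nor a quasi-metric for the smooth-Chabauty topology.
\item The Borel structure of $\CM^d$ is determined by distances. This makes the leaf map Borel, with no stability theorem for limits of leaves.
\item One test function shows that mass transport implies complete invariance, with no disintegration or geodesic flow.
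\end{itemize}
No result of \cite{AB}, \cite{ABC} or \cite{ALBL} is used. We quote only classical theorems: Cheeger--Gromov compactness (on which \cite{AB} also relies), Myers--Steenrod, Lusin--Souslin, and basic facts about random measures. Each is stated where it is needed.

\subsection{Plan of the paper}
Section~\ref{smoothsec} reviews smooth convergence. Section~\ref{folsec} identifies complete invariance with mass transport, and Section~\ref{mainsec} proves Theorem~\ref{main}. The appendix deals with the topology of $\CM^d$.

\section{Smooth convergence}\label{smoothsec}

We write $(M_n,p_n)\to(M,p)$ if there are compact domains $K_n\subset M$, eventually containing any given compact set, and smooth embeddings $f_n:K_n\to M_n$ such that
\[
f_n^*g_{M_n}\to g_M\ \text{ smoothly on compact sets},\qquad f_n^{-1}(p_n)\to p.
\]
The $f_n$ are said to \emph{witness} the convergence. In $\CM^d_2$ we also ask that $f_n^{-1}(q_n)\to q$.\footnote{By adjusting $f_n$ near the base points one can arrange that $f_n(p)=p_n$ and, if $q\neq p$, that $f_n(q)=q_n$. Demanding these equalities, as in \cite{AB}, gives the same topology on the diagonal $\{p=q\}$ and on its complement, and hence the same Borel sets.} A set is closed in the \emph{smooth topology} if it contains the limits of its convergent sequences.

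A \emph{frame} of $M$ with \emph{foot} $a$ is a linear isometry $e:\BR^d\to T_aM$. It has an exponential map $\exp_e=\exp_a\circ\, e:\BR^d\to M$. We regard frames as points of the bundle $\Hom(\BR^d,TM)$, so that frames of $M_n$ can be pulled back by $f_n$ and compared with those of $M$. We use three elementary facts. They come from comparing lengths of paths, from smooth dependence for ODEs, and from the inverse function theorem, respectively.
\begin{itemize}
\item[(S1)] For each $R$ we have $B(p_n,R)\subset f_n(B(p,R+1))$ for large $n$. Moreover, $\dist(f_na,f_nb)\to\dist(a,b)$ uniformly on compact sets.
\item[(S2)] If $e_n$ is a frame of $M_n$ and $f_n^{-1}e_n\to e$, then $e$ is a frame of $M$, and $f_n^{-1}\circ\exp_{e_n}\to\exp_e$ smoothly on compact sets.
\item[(S3)] Suppose that $\psi:\BR^d\to M$ is nonsingular at $u$ and that $\psi_n\to\psi$ smoothly near $u$. Then for large $n$ the $\psi_n$ embed a fixed neighborhood of $u$, and their inverses converge smoothly to $\psi^{-1}$ on a fixed neighborhood of $\psi(u)$.
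\end{itemize}

Manifolds will be recognized from distances by the following lemma.

\begin{lemma}\label{rigid}
Let $M,N$ be Riemannian $d$-manifolds. Any distance preserving map from a dense subset of $M$ into $N$ extends to a Riemannian isometry of $M$ onto $N$.
\end{lemma}

\begin{proof}
The map extends to $M$ by completeness. The image is complete, hence closed, and it is open by invariance of domain. So the extension is a distance preserving bijection, and such a map is a Riemannian isometry by the Myers--Steenrod theorem \cite{MS}.
\end{proof}

For a $k\times k$ real matrix $A$ with $k\geq2$, set
\begin{equation}\label{IA}
I_A(M,p,q)=\inf\Big\{\max_{i,j}|\dist(a_i,a_j)-A_{ij}|\ \Big|\ a_1=p,\ a_2=q,\ a_3,\dots,a_k\in M\Big\}.
\end{equation}

\begin{proposition}\label{polish}
The spaces $\CM^d$ and $\CM^d_2$ are Polish. The functions $I_A$, with $A$ rational, generate the Borel $\sigma$-algebra of $\CM^d_2$.
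\end{proposition}

The first sentence is the theorem of \cite{ABC} mentioned above, along with its doubly pointed analogue. The appendix proves both sentences at once.

\section{Transverse measures and mass transport}\label{folsec}

A \emph{foliated space} is a separable metrizable space $X$ covered by the images of open embeddings $\phi_\alpha:B_\alpha\times Z_\alpha\to X$, where each $B_\alpha\subset\BR^d$ is an open ball. The transition maps must locally have the form
\begin{equation}\label{transition}
(u,z)\longmapsto(\tau(u,z),\gamma(z)),
\end{equation}
where all $u$-derivatives of $\tau$ exist and are jointly continuous. The sets $P_z=\phi_\alpha(B_\alpha\times\{z\})$ are the \emph{plaques}, and chains of overlapping plaques make up the \emph{leaves}. We call $X$ \emph{Riemannian} if the leaves have complete metrics whose expressions $g_z$ in the charts depend continuously on $z$ in the $C^\infty$ topology. See \cite[Chapter 11]{CC}.

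Fix a countable atlas, let $U_\alpha$ be the image of $\phi_\alpha$, and put $Z=\bigsqcup Z_\alpha$. Cover each overlap $U_\alpha\cap U_\beta$ by countably many open \emph{boxes} $\phi_\alpha(B'\times Z')$ on which \eqref{transition} holds, with $\gamma$ a homeomorphism from $Z'$ onto an open subset of $Z_\beta$. List the finite compositions of these maps $\gamma$ and their inverses as $\gamma_1,\gamma_2,\dots$. Then $P_z$ and $P_{z'}$ lie in one leaf exactly when $z'=\gamma_k(z)$ for some $k$. So the relation $\CR=\{(x,y)\mid y\in L_x\}$ is the union of the Borel sets
\[
\CR_k=\bigcup_{z\in\dom\gamma_k}P_z\times P_{\gamma_k(z)}\ \subset\ X\times X.
\]
A Borel measure $\mu$ on $X$ is \emph{completely invariant} if there is a $\sigma$-finite Borel measure $\lambda$ on $Z$, preserved by every $\gamma_k$, such that
\begin{equation}\label{local}
\int_{U_\alpha}f\,d\mu=\int_{Z_\alpha}\int_{P_z}f(x)\,dx\,d\lambda(z)
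\end{equation}
for all $\alpha$ and all Borel $f\geq0$. The next statement is part of \cite[Theorem 3.1]{AB}.

\begin{proposition}\label{equiv}
A $\sigma$-finite Borel measure $\mu$ on a Riemannian foliated space $X$ is completely invariant if and only if, for all Borel $F:X\times X\to[0,\infty]$,
\begin{equation}\label{folmtp}
\int_X\int_{L_x}F(x,y)\,dy\,d\mu(x)=\int_X\int_{L_x}F(y,x)\,dy\,d\mu(x).
\end{equation}
\end{proposition}

\begin{proof}
On $\CR$, the function $F$ is a countable sum of Borel functions, each vanishing off some $\CR_k$. For such a summand, the inner integrals in \eqref{folmtp} are Borel by Tonelli's theorem. If $\mu$ is completely invariant, then by \eqref{local} and the invariance of $\lambda$ both sides equal
\[
\int_{\dom\gamma_k}\int_{P_z}\int_{P_{\gamma_k(z)}}F(x,y)\,dy\,dx\,d\lambda(z).
\]

Conversely, assume \eqref{folmtp}. Fix $\alpha$, and let $w:U_\alpha\to(0,\infty)$ be the function for which $w(x)\,dx$ is, on each plaque, the normalized Lebesgue measure of $B_\alpha$. Define $\lambda$ on $Z_\alpha$ to be the projection of $w\mu$. Given $f\geq0$, let
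\[
F(x,y)=\begin{cases}f(x)\,w(y)&\text{if $x,y\in P_z$ for some $z\in Z_\alpha$,}\\0&\text{otherwise.}\end{cases}
\]
For this $F$, equation \eqref{folmtp} is exactly \eqref{local}. If $f$ is positive and $\mu$-integrable, then $z\mapsto\int_{P_z}f$ is positive and $\lambda$-integrable, so $\lambda$ is $\sigma$-finite.

Finally, take a box $\phi_\alpha(B'\times Z')\subset U_\beta$ with transverse map $\gamma$, and a Borel set $S\subset Z'$. Choose $f\geq 0$ that vanishes off $\phi_\alpha(B'\times S)$ and has integral $1$ over $\phi_\alpha(B'\times\{z\})$ for each $z\in S$. Applying \eqref{local} in both charts gives $\lambda(S)=\int f\,d\mu=\lambda(\gamma S)$.
\end{proof}

\section{A foliated space over $\CM^d$}\label{mainsec}

\subsection{Measurability of the leaf map}

\begin{proposition}\label{borel}
For any Riemannian foliated space $X$, the map $\CR\to\CM^d_2$ given by $(x,y)\mapsto(L_x,x,y)$ is Borel.
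\end{proposition}

\begin{proof}
Suppose $\gamma_k$ takes values in $Z_\beta$, and let $u\in B_\beta$ be a rational point. Define a Borel map $X\to X$ by sending $P_z$ to $\phi_\beta(u,\gamma_k(z))$ for each $z\in\dom\gamma_k$, and fixing all other points. List these maps as $c_1,c_2,\dots$. For every $x$, the points $c_j(x)$ are dense in the manifold $L_x$.

Let $\delta_\alpha(x,y)$ be the infimum of the lengths of paths from $x$ to $y$ inside a plaque of $U_\alpha$. This is upper semicontinuous on the Borel set of pairs that share such a plaque, and is infinite elsewhere. So $\delta=\inf_\alpha\delta_\alpha$ is Borel. Any path in $L_x$ can be cut into pieces lying in plaques, and the cut points can be moved slightly so as to have the form $c_j(x)$. Therefore the leafwise distance is
\[
\dist(x,y)=\inf_{r,\,j_1,\dots,j_r}\ \delta(x,c_{j_1}(x))+\delta(c_{j_1}(x),c_{j_2}(x))+\dots+\delta(c_{j_r}(x),y),
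\]
which is Borel on $\CR$. In the definition \eqref{IA} of $I_A(L_x,x,y)$ we may likewise choose $a_3,\dots,a_k$ among the $c_j(x)$. So $I_A(L_x,x,y)$ is a countable infimum of Borel functions, and Proposition~\ref{polish} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
The leaf map is Borel, being the restriction of the map above to the diagonal. Let $\mu$ be a completely invariant probability measure, and let $F\geq0$ be Borel on $\CM^d_2$. Apply \eqref{folmtp} to the function that equals $F(L_x,x,y)$ on $\CR$ and vanishes elsewhere. The result is \eqref{mtp} for the image of $\mu$.
\end{proof}

\subsection{Labeled frames}\label{labelsec}

We first recall some facts about the space $\Rad(E)$ of Radon measures on a locally compact, second countable Hausdorff space $E$; see \cite[\S\S3.3--3.5]{Resnick}. It is Polish in the \emph{vague} topology, that of convergence against functions in $C_c(E)$. A sequence is precompact if and only if it is bounded on every compact set. The integer valued measures, which we view as locally finite multisets, form a closed subset. If such multisets $D_n$ converge to $D$, and $C$ is a compact set whose boundary misses $D$, then for large $n$ the points of $D_n$ in $C$ can be matched bijectively with those of $D$ in $C$, so that they converge to their partners.

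Given $M$, let $E(M)=\Hom(\BR^d,TM)\times[0,\infty)$. A \emph{configuration} on $M$ is a locally finite multiset $D$ in $E(M)$ whose elements are pairs $(e,s)$ with $e$ a frame. We call $(e,s)\in D$ a \emph{mark}, and $s$ its \emph{label}.

\begin{definition}
A configuration is \emph{good} if no label occurs twice, counting multiplicity, and the feet of its marks are dense in $M$. Let $\CC^d$ be the set of isometry classes of triples $(M,p,D)$ with $D$ a configuration, and let $\CP^d\subset\CC^d$ consist of those with $D$ good.
\end{definition}

Density is compatible with local finiteness because labels may be large. We say that $(M_n,p_n,D_n)$ converges \emph{geometrically} to $(M,p,D)$ if $(M_n,p_n)\to(M,p)$ has witnesses $f_n$ for which
\[
f_n^{-1}D_n\to D\ \text{ vaguely on }E(M).
\]

An isometry preserving a good configuration $D$ fixes every mark, so it is the identity. Hence $q\mapsto(M,q,D)$ is an injection of $M$ into $\CP^d$. The images of these injections partition $\CP^d$. We write $L_x$ for the one containing $x=(M,p,D)$, and \emph{we identify $L_x$ with the marked Riemannian manifold $(M,D)$}.

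\begin{theorem}\label{pd}
The set $\CP^d$ can be made into a Polish Riemannian foliated space, with leaves the Riemannian manifolds $L_x$, in which geometric convergence implies convergence.
\end{theorem}

In particular, the leaf map of $\CP^d$ just forgets $D$. We prove Theorem~\ref{pd} in \S\ref{pdproof}, after using it to lift measures.

Let $\nu_M$ be the Radon measure on $E(M)$ under which the foot is distributed by volume, the frame at that foot by the $O(d)$-invariant probability measure, and the label by Lebesgue measure. Let $D_M$ be a Poisson process with intensity $\nu_M$. Isometries respect its law. It is almost surely good: in a compact set there are finitely many marks, with independent nonatomic labels, while the part of $E(M)$ above any nonempty open subset of $M$ has infinite intensity.

\begin{lemma}\label{average}
If $F:\CP^d\times\CP^d\to[0,\infty]$ is Borel, then so is
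\[
\bar F:\CM^d_2\to[0,\infty],\qquad \bar F(M,p,q)=\mathbb E\,F\big((M,p,D_M),(M,q,D_M)\big).
\]
\end{lemma}

\begin{proof}
For fixed $M$, the point $(M,q,D)\in\CP^d$ depends continuously on $q$ and the good configuration $D$, so the expectation is defined. By the monotone class theorem, we may assume that $F$ is bounded and continuous. We show that $\bar F$ is then continuous.

Let $f_n$ witness $(M_n,p_n,q_n)\to(M,p,q)$. The pulled back metrics converge, so the intensities of the Poisson processes $f_n^{-1}D_{M_n}$ converge vaguely to $\nu_M$. A Poisson process of intensity $\nu$ has Laplace functional $\chi\mapsto\exp(-\int(1-e^{-\chi})\,d\nu)$, and convergence of Laplace functionals on nonnegative $\chi\in C_c$ implies convergence in law \cite[\S3.5]{Resnick}. By Skorokhod's theorem \cite[Theorem 4.30]{Kallenberg}, the processes can thus be coupled so that $f_n^{-1}D_{M_n}\to D_M$ almost surely. Both arguments of $F$ then converge geometrically, and bounded convergence finishes the proof.
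\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 2) and 3)]
Given a $\sigma$-finite unimodular $\mu$, put
\[
\hat\mu(S)=\int_{\CM^d}\mathbb P\big[(M,p,D_M)\in S\big]\,d\mu(M,p),\qquad S\subset\CP^d\text{ Borel}.
\]
The integrand is Borel by Lemma~\ref{average}. The leaf map carries $\hat\mu$ to $\mu$, so $\hat\mu$ is $\sigma$-finite. By Tonelli's theorem, the two sides of \eqref{folmtp} for $\hat\mu$ and $F$ are the two sides of \eqref{mtp} for $\mu$ and $\bar F$. They are therefore equal, and $\hat\mu$ is completely invariant by Proposition~\ref{equiv}.

The set in part 3) is the union of the leaves $\{(M,p,D)\mid p\in M\}$ over all good configurations $D$ on $M$. Each is isometric to $M$, and we have seen that good configurations exist.
\end{proof}

\subsection{The proof of Theorem \ref{pd}}\label{pdproof}

We first embed $\CP^d$ in a Polish space, and then write down the charts. Both steps use the following consequence of (S1), for any witnesses $f_n$ of $(M_n,p_n)\to(M,p)$.
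\begin{itemize}
\item[(S4)] For each $R$ there is a compact subset of $E(M)$ that, for large $n$, contains the pullback of every mark on $M_n$ with label at most $R$ and foot in $B(p_n,R)$.
\end{itemize}

\subsubsection{The topology}
The labels give names to a dense set of points of $M$, and we record the distances between named points. For $x=(M,p,D)\in\CC^d$ and $u,v\in\BQ^d$, let $m_{u,v}(x)$ be the measure on $\BR^5$ that has, for each ordered pair of possibly equal marks $(e,s),(e',s')\in D$, a unit mass at
\[
\big(s,\ s',\ \dist(p,a),\ \dist(p,a'),\ \dist(a,a')\big),\qquad a=\exp_e(u),\quad a'=\exp_{e'}(v).
\]
It is a Radon measure, since $a$ and $a'$ are within $|u|$ and $|v|$ of the feet of $e$ and $e'$. Define
\[
\Phi:\CC^d\longrightarrow\CM^d\times\Rad(\BR^5)^{\BQ^d\times\BQ^d},\qquad \Phi(x)=\big((M,p),(m_{u,v}(x))_{u,v}\big).
\]
The target is Polish by Proposition~\ref{polish}.

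\begin{lemma}\label{code}\
\begin{enumerate}
\item If $x_n\to x$ geometrically in $\CC^d$, then $\Phi(x_n)\to\Phi(x)$.
\item If $\Phi(x_n)$ converges, then a subsequence of $(x_n)$ converges geometrically in $\CC^d$.
\item If $x\in\CP^d$, $y\in\CC^d$ and $\Phi(x)=\Phi(y)$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_n=(M_n,p_n,D_n)$. For 1), let $\chi\in C_c(\BR^5)$. By (S4), the marks that contribute to $\int\chi\,dm_{u,v}(x_n)$ pull back into a fixed compact set. Enlarge this set so that it contains the contributing marks of $x$, and has no mark of $x$ on its boundary. The integrals are now finite sums, which converge term by term by (S1) and (S2).

For 2), let $f_n$ witness $(M_n,p_n)\to(M,p)$. The number of marks of $D_n$ with label at most $R$ and foot in $B(p_n,R)$ is at most $m_{0,0}(x_n)([0,R]^5)$, which is bounded in $n$. So a subsequence of $f_n^{-1}D_n$ converges vaguely. The limit is a configuration by (S2).

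For 3), write $x=(M,p,D)$ and $y=(\bar M,\bar p,\bar D)$. The $m_{0,0}$-mass of $\{(s,s)\}\times\BR^3$ is the square of the number of marks labeled $s$. So $\bar D$ has the same labels as $D$, each occurring once, and we get a bijection $(e,s)\mapsto(\bar e,s)$ from $D$ to $\bar D$. Each $m_{u,v}$ has just one atom above each pair of labels. Comparing these atoms shows that
\[
p\mapsto\bar p,\qquad \exp_e(u)\mapsto\exp_{\bar e}(u)\quad\text{for $(e,s)\in D$ and $u\in\BQ^d$}
\]
preserves distances, and in particular is well defined. By Lemma~\ref{rigid}, it extends to an isometry $\iota:M\to\bar M$. Then $\iota\circ\exp_e=\exp_{\bar e}$, and differentiating at $0$ shows that $\iota$ takes $e$ to $\bar e$.
\end{proof}

The complement of $\CP^d$ in $\CC^d$ is $\bigcup_{k\geq1}\CN_k$, where $(M,p,D)\in\CN_k$ if either
\begin{itemize}
\item two marks with feet in $\overline{B(p,k)}$ have the same label $s\leq k$, or
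\item some point of $\overline{B(p,k)}$ is at distance at least $1/k$ from every foot.
\end{itemize}
By (S1), (S4) and the matching of marks, each of these conditions passes to geometric limits. So parts 1) and 2) of Lemma~\ref{code} show that $\Phi(\CC^d)$ and all the $\Phi(\CN_k)$ are closed. Part 3) shows that $\Phi$ maps $\CP^d$ bijectively onto
\[
\Phi(\CC^d)\smallsetminus\bigcup_k\Phi(\CN_k).
\]
This is a $G_\delta$ subset of a Polish space, hence Polish, and we give its topology to $\CP^d$.

By the lemma, geometric convergence implies convergence, and every convergent sequence in $\CP^d$ has a subsequence that converges geometrically to the same limit. The continuity, openness and local injectivity statements below can all be tested along subsequences. So in proving them, we may assume that convergent sequences come with witnesses. Note also that base points can be moved:
\begin{itemize}
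\item[(S5)] If $f_n$ witness $x_n\to x$, and points $y_n\in L_{x_n}$ satisfy $f_n^{-1}(y_n)\to y$ in the manifold $L_x$, then the same $f_n$ witness $y_n\to y$ in $\CP^d$.
\end{itemize}

\subsubsection{The transversal}
Let $T$ be the set of all marks on all the manifolds $L_x$. A mark $z\in T$ is determined by its foot $o(z)\in\CP^d$ and its label $s(z)$. We can therefore regard $T$ as a subspace of $\CP^d\times[0,\infty)$, so it is separable and metrizable. Write $\exp_z:\BR^d\to L_{o(z)}$ for the exponential map of the frame of $z$.

The next lemma is the reason for using labels.

\begin{lemma}[Following a mark]\label{follow}
Let $f_n$ witness $x_n\to x$ in $\CP^d$, and let $z$ be a mark on $L_x$. Up to finitely many terms, there is exactly one sequence of marks $z_n$ on $L_{x_n}$ such that
\begin{equation}\label{track}
s(z_n)\to s(z)\qquad\text{and}\qquad \sup_n\,\dist(x_n,o(z_n))<\infty.
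\end{equation}
For this sequence, $z_n\to z$ in $T$, and $f_n^{-1}\circ\exp_{z_n}\to\exp_z$ smoothly on compact sets.
\end{lemma}

\begin{proof}
If \eqref{track} holds, then $f_n^{-1}z_n$ is precompact by (S4). Each of its accumulation points is a mark on $L_x$ with label $s(z)$, and so equals $z$. Thus \eqref{track} is equivalent to $f_n^{-1}z_n\to z$. Since $z$ has multiplicity one, vague convergence provides such a sequence, unique up to finitely many terms. The last assertions follow from (S5) and (S2).
\end{proof}

\subsubsection{The charts}
Define
\[
h:\BR^d\times T\longrightarrow\CP^d,\qquad h(u,z)=\exp_z(u),
\]
and let $g_z$ be the pullback under $\exp_z$ of the metric of $L_{o(z)}$. If $(u_n,z_n)\to(u,z)$, apply Lemma~\ref{follow} with $x_n=o(z_n)$. It gives $g_{z_n}\to g_z$ smoothly on compact sets, and together with (S5) it gives $h(u_n,z_n)\to h(u,z)$. So $z\mapsto g_z$ and $h$ are continuous, and the set
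\[
\Omega=\{(u,z)\mid \exp_z\text{ is nonsingular at }u\}=\{(u,z)\mid \det g_z(u)>0\}
\]
is open.

\begin{lemma}\label{etale}
The restriction $h:\Omega\to\CP^d$ is a surjective local homeomorphism.
\end{lemma}

\begin{proof}
A point $x$ lies in a normal coordinate ball around every sufficiently close point of $L_x$. Since feet are dense, $h(\Omega)=\CP^d$. Now fix $(u,z)\in\Omega$, and let $x=h(u,z)$.

Suppose $x_n\to x$, and take the marks $z_n\to z$ given by Lemma~\ref{follow}. By (S3), applied to the maps $f_n^{-1}\circ\exp_{z_n}$, there are $u_n\to u$ with $\exp_{z_n}(u_n)=x_n$ for large $n$. Hence $h$ is open on $\Omega$.

Suppose next that $(u_n,z_n)$ and $(u_n',z_n')$ both tend to $(u,z)$, and have the same image $x_n$. Then $x_n\to x$, and both $(z_n)$ and $(z_n')$ satisfy \eqref{track}. So for large $n$ we have $z_n=z_n'$, and then $u_n=u_n'$ by (S3). Hence $h$ is injective near $(u,z)$.
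\end{proof}

As charts we take the restrictions of $h$ to the open products $B\times Z\subset\Omega$ on which it is injective, where $B$ is a ball. Consider the transition map into a chart $B'\times Z'$, restricted to such a product $B\times Z$ in its domain. Write it as $(u,z)\mapsto(\tau(u,z),\gamma(u,z))$. For fixed $z$, the map $\gamma(\cdot,z)$ is continuous on the connected set $B$, and takes values among the countably many marks on $L_{o(z)}$. A countable metrizable space is totally disconnected, so $\gamma=\gamma(z)$ does not depend on $u$. Consequently
\[
\tau(\cdot,z)=\big(\exp_{\gamma(z)}|_{B'}\big)^{-1}\circ\exp_z,
\]
which is smooth.

To see that the derivatives of $\tau$ are jointly continuous, fix $u\in B$, let $z_n\to z$ in $Z$, and let $f_n$ witness $o(z_n)\to o(z)$. The labels of $\gamma(z_n)$ converge to that of $\gamma(z)$, and their feet are within $|u|+|\tau(u,z_n)|$ of $o(z_n)$. So Lemma~\ref{follow} applies to both $(z_n)$ and $(\gamma(z_n))$, with the same $f_n$. By (S3),
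\[
\tau(\cdot,z_n)=\big(f_n^{-1}\circ\exp_{\gamma(z_n)}|_{B'}\big)^{-1}\circ\big(f_n^{-1}\circ\exp_{z_n}\big)\longrightarrow\tau(\cdot,z)
\]
smoothly near $u$. Thus the charts form a foliated atlas.

The plaques $\exp_z(B)$ are coordinate patches of the connected manifolds $L_x$, and they cover these manifolds. So the $L_x$ are the leaves. Their metrics are complete, and in the charts they are the tensors $g_z$, which depend continuously on $z$. This proves Theorem~\ref{pd}.\qed

\appendix

\section{The topology of $\CM^d$}

Here we prove Proposition~\ref{polish}. The idea is to embed $\CM^d_2$ in $\BR^\BN$, using distances to separate points and curvature to make the embedding closed. Set
\[
b_0(M,p)=\frac1{\vol B(p,1)},\qquad b_k(M,p)=\max_{\overline{B(p,k)}}\ \sum_{j=0}^k|\nabla^j\mathrm{Rm}|\quad(k\geq1),
\]
where $\mathrm{Rm}$ is the curvature tensor.

\begin{theorem}[Cheeger--Gromov compactness]\label{CG}
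If $\sup_n b_k(M_n,p_n)<\infty$ for every $k\geq0$, then a subsequence of $(M_n,p_n)$ converges smoothly to a point of $\CM^d$.
\end{theorem}

See \cite[Theorem 7.1.3]{Topping}, and also \cite{Hamilton}. The theorem is usually stated with a lower bound for the injectivity radius at $p_n$. Such a bound follows from the volume and curvature bounds by \cite[\S4]{CGT}.

\begin{proof}[Proof of Proposition \ref{polish}]
Comparing with the choice $a_3=\dots=a_k=p$ shows that only points within $\dist(p,q)+2\max|A_{ij}|$ of $p$ matter in \eqref{IA}. So the infimum is attained, and $I_A$ is continuous on $\CM^d_2$ by (S1). The $b_k$ are also continuous by (S1), since in a fixed manifold the volume of a ball, and the maximum of a continuous function on a closed ball, vary continuously with the radius.

We claim that the map $I=(I_A)_{A\text{ rational}}:\CM^d_2\to\BR^\BN$ is injective. Suppose that $I(M,p,q)=I(\bar M,\bar p,\bar q)$. As $I_A$ is $1$-Lipschitz in $A$, the two triples have the same $I_A$ for all real $A$. Choose a dense sequence $a_1=p,\ a_2=q,\ a_3,\dots$ in $M$. Taking for $A$ the distance matrix of $a_1,\dots,a_k$, we find $k$ points of $\bar M$ that begin with $\bar p,\bar q$ and have the same mutual distances. Closed balls in $\bar M$ are compact, so a diagonal argument gives a distance preserving map $\{a_1,a_2,\dots\}\to\bar M$ that respects the base points. The claim now follows from Lemma~\ref{rigid}.

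Therefore $(I,b_0,b_1,\dots)$ is a continuous injection of $\CM^d_2$ into $\BR^\BN\times\BR^\BN$. Suppose the images of $(M_n,p_n,q_n)$ converge. Then $(M_n,p_n)$ subconverges by Theorem~\ref{CG}. Also $\dist(p_n,q_n)$ is bounded, being $I_A$ for the $2\times2$ zero matrix, so $(M_n,p_n,q_n)$ subconverges by (S1). Our injection thus takes closed sets to closed sets, and is a homeomorphism onto a closed subset. Hence $\CM^d_2$ is Polish, and so is its closed subset $\{p=q\}\cong\CM^d$.

Finally, the Lusin--Souslin theorem \cite[Theorem 15.1]{Kechris} says that a continuous injection between Polish spaces takes Borel sets to Borel sets. So every Borel $S\subset\CM^d_2$ is the preimage under $I$ of the Borel set $I(S)$.
\end{proof}

\end{document}
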